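# Digital trees for compact sets, without splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Spreen proved that the nonempty compact subsets of a suitable digit space can be represented by trees of digits, and that this representation is computably equivalent to the Hausdorff representation. Their proof splits the given set into compact pieces at every node of the tree. We give a short, self-contained proof in which the conversion constructs no pieces. Each word $w$ gets a real function $f_w$ that does not depend on the set $K$, and the tree is read off from approximations to the numbers $\max_K f_w$. The proof also removes the decidability hypothesis from the theorem.

## 1. The theorem

### Setting

We use the definitions of Berger and Spreen [1]. Numbered references are to the arXiv version.

A *digit space* is a nonempty bounded complete metric space $(X,\mu)$ with a finite set $D$ of contractions, called *digits*, whose images cover $X$. Fix a rational bound $M$ on the diameter of $X$ and a common rational contraction factor $q\in(0,1)$.

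A word $w=d_1\dots d_n\in D^n$ also denotes the map $d_1\circ\dots\circ d_n$. The empty word $\lambda$ denotes the identity. The *cell* $w[X]$ has diameter at most $Mq^n$, and the cells of the words of length $n$ cover $X$. Hence $X$ is compact, and so is every cell.

Let $\mathcal K(X)$ be the set of nonempty compact subsets of $X$, with the Hausdorff metric $\mu_H$. A *digital tree* is a prefix-closed set $T$ of words that contains $\lambda$ and in which every $w\in T$ has a child $we\in T$, $e\in D$. Its levels are $T_n=T\cap D^n$, and its *value* is
$$[\![T]\!]=\bigcap_{n}\ \bigcup_{w\in T_n}w[X].$$
As the input or output of an algorithm, a tree is given by its characteristic function.

Let $Q$ be a dense sequence of *basic points* whose mutual distances are uniformly computable. A *Hausdorff name* of $K\in\mathcal K(X)$ is a sequence of nonempty finite sets $C_k\subseteq Q$ with $\mu_H(K,C_k)<2^{-k}$.

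A map from an open set $O\subseteq X$ to $X$ or to $\mathbb R$ is *computable* if it has a computable modulus of uniform continuity and its values on $Q\cap O$ can be computed to any accuracy. If $s\colon O\to X$ is computable and $f$ is computable on $X$, then $f\circ s$ is computable, uniformly in $f$ and $s$.

The digit space is:

* *computable* if its digits are computable;
* *well-covering* if the open sets $O_d=\operatorname{int}d[X]$ cover $X$;
* *decidable* if the inclusion $B(u,\theta)\subseteq d[X]$ can be decided for $u\in Q$, $\theta\in\mathbb Q_+$ and $d\in D$.

It has *approximable choice* if for each digit $d$ one can compute points $v_u^\theta\in Q$ from $\theta\in\mathbb Q_+$ and $u\in Q\cap d[X]$, such that:

* **(C1)** $\mu(v_u^\theta,v_u^{\eta})<\max\{\theta,\eta\}$;
* **(C2)** from $\theta$ one can compute $\theta'\in\mathbb Q_+$ such that $\mu(u,u')<\theta'$ implies $\mu(v_u^\theta,v_{u'}^\theta)<\theta$;
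* **(C3)** $\mu(z,v_u^\theta)<\theta$ for some $z$ with $d(z)=u$.

Finally, [1] defines two predicates on $\mathcal K(X)$. The predicate $\mathsf A(K)$ says that for every $k$ there is a nonempty finite $C\subseteq Q$ with $\mu_H(K,C)<2^{-k}$. The coinductive predicate $\mathsf C$ is the largest one such that $\mathsf C(K)$ implies
$$K=\bigcup_{d\in E}d[K_d]\quad\text{for some decidable }E\subseteq D\text{ and sets }K_d\text{ with }\mathsf C(K_d).$$

> **Theorem.** Let $(X,D,Q)$ be a well-covering computable digit space with approximable choice.
>
> 1. From a digital tree $T$ one can compute a Hausdorff name of $[\![T]\!]$.
> 2. From a Hausdorff name of $K$ one can compute a digital tree with value $K$.
> 3. $\mathsf A=\mathsf C$ holds constructively, in the sense of [1, §6].

### Previous proofs

Berger and Spreen proved the theorem under the additional hypothesis of decidability [1, Theorems 5.16, 8.3 and 8.4]. The difficulty is in part 2, since one cannot decide which cells meet $K$, yet no branch of the output may die. Their solution is a splitting lemma [1, Lemma 8.7], proved through seven claims and an auxiliary lemma. It builds new Cauchy sequences of finite sets, takes their limits in $\mathcal K(X)$, and shows that the limits lie in the sets $d[X]$ and have union $K$. The pieces are pulled back along right inverses of the digits, and the process is repeated.

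Spreen [2], who calls that proof "quite involved", later gave a second one. He develops digit spaces with digits of several arguments, proves an equivalence theorem for them, and shows that $\mathcal K(X)$ inherits the required structure from $X$. These are the two proofs I know of. For related work on representations of hyperspaces, see [3, 4].

### What is new

We replace the splitting of sets by one identity between real numbers, $m_w=\max_e m_{we}$, and one comparison per word. The proof needs no splitting lemma, no completeness of $\mathcal K(X)$ and no digit structure on $\mathcal K(X)$. It quotes no result of [1] or [2], and it does not use decidability.

Two ingredients are borrowed. The idea of obtaining right inverses from approximable choice comes from [1, Proposition 5.13], and we prove the case we need. Computing maxima over finite approximations, and comparing reals up to a tolerance, are standard devices of Bishop's constructive analysis [5].

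## 2. Proof

### 2.1 From trees to names

Say that $W\subseteq D^n$ *fits* $K\in\mathcal K(X)$ if the cells $w[X]$, $w\in W$, cover $K$ and each of them meets $K$.

**Lemma 1.**

(a) From a sequence of sets $W_n\subseteq D^n$ that fit $K$, one can compute a Hausdorff name of $K$.

(b) The value of a digital tree $T$ is the unique member of $\mathcal K(X)$ that all levels $T_n$ fit.

*Proof.* Fix $c\in Q$. If $W\subseteq D^n$ fits $K$, then
$$\mu_H\bigl(K,\{w(c):w\in W\}\bigr)\le Mq^n,\tag{1}$$
because each point of either set shares a cell $w[X]$, $w\in W$, with a point of the other.

(a) Given $k$, take $n$ with $Mq^n<2^{-k-1}$. Approximate each $w(c)$, $w\in W_n$, by a basic point to within $2^{-k-1}$.

(b) By definition, $[\![T]\!]$ is closed and is covered by the cells of each level. Every $w\in T$ lies on an infinite branch. The cells along that branch are nested, nonempty and compact, so they have a common point, and this point lies in $w[X]\cap[\![T]\!]$. Thus $[\![T]\!]\in\mathcal K(X)$ and every level fits it. Uniqueness follows from (1). ∎

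This proves part 1 of the theorem.

### 2.2 The functions $f_w$

Nothing in this subsection depends on $K$.

**Lemma 2.** For each digit $d$ there are computable maps $s_d\colon O_d\to X$ and $g_d\colon X\to[0,\infty)$ such that
$$d\circ s_d=\mathrm{id}\ \text{ on }O_d,\qquad g_d=0\ \text{ outside }O_d,\qquad \max_{d\in D} g_d\ge1\ \text{ on }X.$$

*Proof.* Let $u\in Q\cap O_d$. By (C1), the limit $s_d(u)=\lim_{\theta\to0}v_u^\theta$ exists and satisfies $\mu(s_d(u),v_u^\theta)\le\theta$. By (C3), $\mu(u,d(v_u^\theta))<\theta$, so $d(s_d(u))=u$. By (C2), $\mu(u,u')<\theta'$ implies $\mu(s_d(u),s_d(u'))\le3\theta$. As $Q\cap O_d$ is dense in $O_d$, the map $s_d$ extends to $O_d$ with the same modulus, and $d\circ s_d=\mathrm{id}$ by continuity.

Consider the open balls $B(c,r)$, with $c\in Q$ and $r\in\mathbb Q_+$, for which $B(c,2r)$ lies in some $O_d$. They cover $X$, because the $O_d$ do. Fix a finite subcover $B(c_i,r_i)$ and digits $d_i$ with $B(c_i,2r_i)\subseteq O_{d_i}$. The functions
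$$g_d(x)=\max\bigl(\{0\}\cup\{\,2-\mu(x,c_i)/r_i : d_i=d\,\}\bigr)$$
have the required properties. ∎

Define $f_w\colon X\to[0,1]$ by
$$f_\lambda=1,\qquad
f_{dw}(x)=\begin{cases}\min\{g_d(x),\,f_w(s_d(x))\}&\text{if }x\in O_d,\\[2pt] 0&\text{otherwise.}\end{cases}$$
Informally, $f_w(x)$ is the smallest safety margin met while removing the digits of $w$ from $x$, one after another.

**Lemma 3.** For every word $w$:

(a) $f_w(x)>0$ implies $x\in w[X]$;

(b) $f_w=\max_{e\in D}f_{we}$;

(c) $f_w$ is computable, uniformly in $w$.

*Proof.* We use induction on the length of the word. For $\lambda$, statements (a) and (c) are trivial, and (b) holds because $f_e=\min\{g_e,1\}$. We now pass from $w$ to $dw$.

(a) If $f_{dw}(x)>0$, then $x\in O_d$ and $s_d(x)\in w[X]$. Hence $x=d(s_d(x))\in dw[X]$.

(b) Outside $O_d$ both sides vanish. On $O_d$,
$$\max_e f_{dwe}=\min\{g_d,\ \max_e f_{we}\circ s_d\}=\min\{g_d,\ f_w\circ s_d\}=f_{dw}.$$

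(c) Note that $0\le f_{dw}\le g_d$. To compute $f_{dw}(u)$ to within $\eta$ at a basic point $u$, approximate $g_d(u)$ to within $\eta/2$. This establishes either that $g_d(u)<\eta$ or that $g_d(u)>0$. In the first case, answer $0$. In the second case $u\in O_d$, so we can evaluate the minimum.

For $x,y\in O_d$ we have
$$|f_{dw}(x)-f_{dw}(y)|\le\max\bigl\{|g_d(x)-g_d(y)|,\ |f_w(s_d(x))-f_w(s_d(y))|\bigr\}.$$
If instead, say, $y\notin O_d$, then the left side is at most $g_d(x)=|g_d(x)-g_d(y)|$. So any common modulus for $g_d$ and $f_w\circ s_d$ is a modulus for $f_{dw}$. ∎

### 2.3 From names to trees

Let $(C_k)$ be a Hausdorff name of $K$, and put
$$m_w=\max_{x\in K}f_w(x).$$
We can compute $m_w$ from $w$ and the name. Indeed, if the modulus of $f_w$ guarantees a change of at most $\eta$ over distances below $2^{-k}$, then $m_w$ is within $\eta$ of $\max_{u\in C_k}f_w(u)$. Since $f_\lambda=1$, and by Lemma 3(b),
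$$m_\lambda=1,\qquad m_w=\max_{e\in D}m_{we}.\tag{2}$$

Let $t_n=1/(n+1)$. For a word $w$ of length $n$, compute a rational approximation to $m_w$ with error less than $(t_n-t_{n+1})/2$. *Accept* $w$ if this approximation exceeds $(t_n+t_{n+1})/2$. Then
$$m_w\ge t_n\quad\Longrightarrow\quad w\text{ is accepted}\quad\Longrightarrow\quad m_w>t_{n+1}.\tag{3}$$

Let $T$ be the set of words all of whose prefixes, including the word itself, are accepted. This set is decidable from the name and prefix-closed. It contains $\lambda$, since $m_\lambda=t_0$. Three facts remain.

* **Every $w\in T_n$ has a child in $T$.** By (2) and (3), some digit $e$ has $m_{we}=m_w>t_{n+1}$. Since $we$ has length $n+1$, it is accepted by (3).

* **The cell of every $w\in T$ meets $K$.** By (3), $f_w(x)>0$ for some $x\in K$. By Lemma 3(a), $x\in w[X]$.

* **The cells of $T_n$ cover $K$.** Let $x\in K$. By Lemma 3(b), we can choose digits $e_1,\dots,e_n$ successively so that $f_{e_1\dots e_j}(x)=1$ for all $j\le n$. By (3), all these words are accepted. So $w=e_1\dots e_n$ lies in $T_n$, and $x\in w[X]$ by Lemma 3(a).

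Thus $T$ is a digital tree whose levels all fit $K$. By Lemma 1(b), $[\![T]\!]=K$. This proves part 2. ∎

### 2.4 The coinductive form

In the framework of [1, §6], finite data must be produced effectively. True statements without computational content, such as equalities between sets, may be used freely. A witness of $\mathsf A(K)$ is a Hausdorff name of $K$.

*Proof that $\mathsf A\subseteq\mathsf C$.* For a decidable digital tree $T$ and $d\in T_1$, the set $T^d=\{w:dw\in T\}$ is again a decidable digital tree. Moreover,
$$[\![T]\!]=\bigcup_{d\in T_1}d\bigl[\,[\![T^d]\!]\,\bigr].$$
Indeed, the $n$th level of each $T^d$ fits $[\![T^d]\!]$. Hence $T_{n+1}$ fits the right side, as $T_0$ trivially does, and Lemma 1(b) gives the equality. By coinduction, all values of decidable digital trees satisfy $\mathsf C$. By §2.3, every $K$ with $\mathsf A(K)$ is such a value.

*Proof that $\mathsf C\subseteq\mathsf A$.* Unfolding $\mathsf C(K)$ $n$ times gives an explicit set $W_n\subseteq D^n$ with $K=\bigcup_{w\in W_n}w[K_w]$ for some nonempty sets $K_w$. So $W_n$ fits $K$, and Lemma 1(a) gives $\mathsf A(K)$. ∎

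This completes the proof of the theorem.

## 3. Remarks

**No uniformity is lost.** The finite list $(c_i,r_i,d_i)$ in Lemma 2 is a constant of the algorithm and depends only on the space. The algorithm of [1] instead uses the decision procedure and a constant $\varepsilon\in\mathbb Q_+$ such that every ball of radius $\varepsilon$ lies in some $d[X]$. Our list can be computed from those data. Since $D^n$ fits $X$, Lemma 1(a) gives finitely many basic points $c_i$ whose balls of radius $r_i=\varepsilon/2$ cover $X$. The decision procedure then finds the digits $d_i$.

**Points.** The equivalence of digit streams and Cauchy names of points [1, Theorem 5.14] follows, again without decidability. A Cauchy name of $x$ gives a Hausdorff name of $\{x\}$, and the leftmost branch of the resulting tree is a stream for $x$. Conversely, the prefixes of a stream for $x$ form a tree with value $\{x\}$, to which part 1 applies.

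**Why trees are needed.** Berger and Spreen also show that streams cannot replace trees in general. Precisely, if $X$ is a bounded convex subset of a normed space with more than one point, then $\mathcal K(X)$ is not covered by the images of finitely many contractions [1, Lemma 3.6]. For completeness, here is their counting argument in brief.

If $k$ contractions with factor $q$ covered $\mathcal K(X)$, then for every $n$ it would be covered by $k^n$ sets of diameter at most $Mq^n$. A segment of length $\ell>0$ in $X$ contains $n^2$ points at mutual distance at least $\ell/n^2$. The nonempty sets of these points are $2^{n^2}-1$ members of $\mathcal K(X)$ with the same separation. For large $n$ we have $Mq^n<\ell/n^2$ and $k^n<2^{n^2}-1$, a contradiction.
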